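\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage,parskip}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\F}{\mathbb F}
\newcommand{\M}{\mathcal M}
\newcommand{\T}{\mathcal T}
\newcommand{\G}{\mathcal G}
\newcommand{\hq}{/\!\!/}
\DeclareMathOperator{\Diff}{Diff}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\map}{map}
\DeclareMathOperator{\hocolim}{hocolim}

\title{Homology stability for diffeomorphism groups\\ of manifolds with free fundamental group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $W$ be a compact oriented manifold with boundary, of dimension $2n\geq 6$, with free fundamental group and finitely generated intersection form. We prove that the classifying spaces of the diffeomorphism groups of $W$ connected sum with $g$ copies of $S^n\times S^n$ satisfy homology stability. The finiteness condition is automatic in dimension six. We deduce homology stability for the full diffeomorphism groups of iterated connected sums of the non-simply connected manifold $(S^1\times S^{2n-1})\sharp(S^n\times S^n)$. The analogue for unitary groups over the integral group ring of a free group is also proved.
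\end{abstract}

\section{Introduction}

The characteristic classes of smooth bundles with fibre a compact manifold $W$, trivialised along the boundary, form the cohomology of the moduli space
$$\M(W):=B\Diff_\partial(W).$$
Here $\Diff_\partial(W)$ is the group of diffeomorphisms that are the identity near $\partial W$. Much of what is known about this cohomology has been found in two steps: one computes a stabilised version, and one shows that stabilising changes nothing in low degrees.

\vskip .1in
{\it Stabilisations:}

Write $W\sharp_kQ$ for the connected sum of $W$ with $k$ copies of a closed manifold $Q$. When $\partial W\neq\emptyset$, forming the last sum in an external collar gives a map $\M(W\sharp_kQ)\to\M(W\sharp_{k+1}Q)$. For $Q=S^n\times S^n$ the first step is complete. Galatius and Randal-Williams \cite{GRW2} describe the homology of the limit in terms of Thom spectra, whatever the fundamental group of $W$ may be. Without the second step, however, this does not determine the homology of the moduli space of any compact manifold.

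\vskip .1in
{\it Homology stability:}

Tillmann \cite{Ti} proved homology stability for arbitrary $W$ and $Q$ for the groups of symmetric diffeomorphisms, those that respect the given decomposition as a connected sum. The question behind her theorem is what happens for the full groups. Stability holds for surfaces \cite{Ha} and for mapping class groups of $3$-manifolds \cite{HW}. In high dimensions it holds for simply connected $W$ and $Q=S^n\times S^n$ \cite{GRW1}, and for certain other highly connected $Q$ \cite{Pe}.

Friedrich \cite{Fr} extended \cite{GRW1} to manifolds for which $\Z[\pi_1W]$ has finite unitary stable rank, which covers the virtually polycyclic groups. The same hypothesis appears in the recent work \cite{LN} on triads. It excludes the non-abelian free groups, whose group rings have infinite stable rank. It also stands in the way of non-simply connected summands $Q$, since $\pi_1(W\sharp_kQ)$ is then a growing free product. In this paper we prove stability theorems in both of these situations.

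\vskip .1in
{\it Main results:}

Throughout, $W$ is a smooth, compact, connected, oriented manifold of dimension $2n\geq6$ with non-empty boundary, and $W_g:=W\sharp_g(S^n\times S^n)$. We say that its intersection form is {\it finitely generated} if the quotient of $\pi_n(W)$ by the radical of the $\Z[\pi_1W]$-valued intersection form is a finitely generated $\Z[\pi_1W]$-module.

\begin{theorem}
Assume that $\pi_1(W)$ is free and that the intersection form of $W$ is finitely generated. Then there is a constant $g_0$ such that
$$H_*(\M(W_g))\longrightarrow H_*(\M(W_{g+1}))$$
is an isomorphism in degrees $*\leq(g-g_0)/20$. If $W=W'\sharp_k(S^1\times S^{2n-1})$ with $W'$ simply connected, one may take $g_0=4b_n(W')+44$, independently of $k$.
\end{theorem}

The form may be singular. The group ring of a free group is coherent \cite{Wa}, so $H_n(\widetilde W)$ is finitely generated. By the Hurewicz theorem the finiteness condition therefore holds whenever $\widetilde W$ is $(n-2)$-connected. In particular, {\it in dimension six Theorem 1.1 applies to every $W$ with free fundamental group.} As $\Z[t^{\pm1}]$ is Noetherian, it also applies in all dimensions to connected sums of manifolds with trivial or infinite cyclic fundamental group. In each case \cite{GRW2} now describes $H_*(\M(W_g))$ in the stated range.

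Because the range is uniform in $k$, we can let the fundamental group grow with the genus.

\begin{theorem}
Let $Q=(S^1\times S^{2n-1})\sharp(S^n\times S^n)$ with $2n\geq 6$. Then
$$H_*(\M(D^{2n}\sharp_kQ))\longrightarrow H_*(\M(D^{2n}\sharp_{k+1}Q))$$
is an isomorphism in degrees $*\leq(k-44)/20$.
\end{theorem}

As far as we know, this is the first stability theorem for full diffeomorphism groups in dimension greater than three in which the summand is not simply connected. Theorem 5.1 gives a model for the stable homology. The algebraic counterpart of Theorem 1.1 concerns quadratic modules in the sense of Bak, with $H$ the hyperbolic plane.

\begin{theorem}
Let $F$ be a finitely generated free group and $L$ a finitely generated quadratic module over $\Z F$, with involution $w\mapsto w^{-1}$. There is a constant $g_0$ such that $H_*(U(L\oplus H^g))\to H_*(U(L\oplus H^{g+1}))$ is an isomorphism in degrees $*\leq(g-g_0)/20$. For $L=0$ one may take $g_0=44$.
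\end{theorem}

All three theorems rest on the high connectivity of the complex of hyperbolic planes in a form over $\Z F$. The known proofs of such statements \cite{Ch,MvdK,GRW1,Fr} use general position, which is not available here. Over a field we replace it by cutting the form along the edges of the Cayley tree of $F$ and counting, by an index formula, the vectors that survive at a vertex. The idea of cutting comes from Waldhausen's Mayer--Vietoris presentations \cite{Wa} and Cappell's splitting theorem \cite{Ca}; see also \cite{RS}. We then show that the first non-trivial homotopy group of the complex does not change when a prime is inverted. This part is modelled on Kneser's neighbouring lattices \cite{Kn} and Suslin's localisation method \cite{Su}.

Section 2 contains preliminary results. Fields are treated in section 3 and the integers in section 4. The three theorems are proved in section 5, and section 6 records some consequences and limitations.

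\section{Preliminary results}

We fix our notation for forms, collect some connectivity lemmata, and recall how connectivity leads to homology stability.

\subsection{Forms and hyperbolic planes}

Let $F$ be a finitely generated free group. We assume $F\neq1$, the trivial group being covered by \cite{GRW1,Fr}. Fix $\epsilon=\pm1$. For a commutative ring $K$, give $KF$ the involution $\bar w=w^{-1}$. A {\it form} is a left $KF$-module $L$ with a biadditive map $\lambda:L\times L\to KF$ such that
$$\lambda(\alpha x,\beta y)=\alpha\lambda(x,y)\bar\beta,\qquad \lambda(y,x)=\epsilon\overline{\lambda(x,y)}.$$
It is {\it non-degenerate} if its radical $\rad L=L^\perp$ is zero, and {\it non-singular} if the adjoint $L\to L^*$ is bijective. We write $\langle x,y\rangle\in K$ for the coefficient of $1$ in $\lambda(x,y)$. This pairing is $F$-invariant, and $\lambda(x,y)=\sum_w\langle x,wy\rangle w$. An element $\alpha+\epsilon\bar\alpha$ is called a {\it trace}. As $F$ has no $2$-torsion, $\lambda(x,x)$ is a trace exactly when $\langle x,x\rangle\in(1+\epsilon)K$. We then call $x$ {\it even}.

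A {\it plane} is a pair $E=(e,f)$ with $\lambda(e,e)=\lambda(f,f)=0$ and $\lambda(e,f)=1$. It spans an orthogonal summand $H$. Let $X(L)$ be the simplicial complex whose simplices are the finite sets of mutually orthogonal planes. The link of a simplex $\sigma$ is $X(\sigma^\perp)$, and $|\sigma|$ denotes its number of vertices.

\subsection{Some lemmata concerning posets}

A space is $(-1)$-connected if it is non-empty, and every space is $l$-connected for $l\leq-2$. A poset has {\it finite depth} if the ascending chains starting at any given element have bounded length. The first lemma is a version of Quillen's fibre theorems \cite{Qu}.

\begin{lemma}
Let $\Phi$ be a functor from a poset $P$ of finite depth to spaces.

(i) If $P_0\subset P$ and $P_{>x}$ is $l$-connected for all $x\notin P_0$, then $\hocolim_{P_0}\Phi\to\hocolim_P\Phi$ is $(l+1)$-connected.

(ii) If the join $P_{>x}*\Phi(x)$ is $l$-connected for all $x$, then $\hocolim_P\Phi\to P$ is $(l+1)$-connected.

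(iii) Suppose the $\Phi(x)$ are subcomplexes of a simplicial complex $X$, and that for each $j$-simplex $\sigma$ of $X$ the poset $P_\sigma=\{x:\sigma\in\Phi(x)\}$ is $(l-j-1)$-connected. Then $\hocolim_P\Phi\to X$ is $l$-connected.
\end{lemma}

\begin{proof}
For (i), add the missing elements in order of increasing depth. When $x$ is added, all of $P_{>x}$ is present, and the homotopy colimit changes by a cobase change of the pushout product of $P_{>x}\to *$ with a map to $\Phi(x)$. For (ii), replace the $\Phi(x)$ by points in the same order. Each replacement is a cobase change of $P_{>x}*\Phi(x)\to *$. In (iii) the source is also the homotopy colimit of the $P_\sigma$ over the simplices of $X$ under reverse inclusion, and we apply (ii) to this diagram.
\end{proof}

For an $(i-1)$-connected space $Y$ and $i\geq-1$, put $h_i(Y)=\widetilde H_i(Y)$ if $i\neq1$, and $h_1(Y)=\pi_1(Y)$. This group is trivial exactly when $Y$ is $i$-connected.

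\begin{lemma}
Let $P$ be $\max(i+1,2)$-connected and of finite depth, and let $P_0\subset P$. Assume that

(a) on $P_0$ the values of $\Phi$ are $(i-1)$-connected and its maps induce isomorphisms on $h_i$;

(b) for each $x\notin P_0$ there is an $m\geq2$ such that $P_{>x}$ is $m$-connected and $\Phi(x)$ is $(i-m-1)$-connected.

Then $h_i(\Phi(x))\to h_i(\hocolim_P\Phi)$ is an isomorphism for all $x\in P_0$.
\end{lemma}

\begin{proof}
By Lemma 2.1 the homotopy colimit is $(i-1)$-connected, and $P_0$ and all $P_0\cap P_{\geq x}$ are $2$-connected. If $i=1$, we may replace $P$ by $P_0$ and each $\Phi(x)$ by its $1$-type without changing fundamental groups. The homotopy colimit then quasi-fibres over a $2$-connected base, and the claim follows.

If $i\neq1$, use the spectral sequence
$$E^2_{a,b}=H_a(P;\widetilde H_b\Phi)\Longrightarrow H_{a+b+1}(P,\hocolim\Phi),\qquad b\geq-1,$$
whose target for $a+b=i$ is $\widetilde H_i(\hocolim\Phi)$. Filtering by depth, $E^2_{a,b}$ is built from subquotients of the groups $\widetilde H_{a-1}(P_{>x};\widetilde H_b\Phi(x))$. These vanish when $b<i$ and $a+b\leq i+1$. Hence $\widetilde H_i(\hocolim\Phi)$ is the colimit of $\widetilde H_i\Phi$. It can be computed on the cofinal and simply connected subposet $P_0$, where the functor is locally constant.
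\end{proof}

A surjective simplicial map $X'\to X$ is a {\it complete join} \cite{HW} if a set of vertices of $X'$ spans a simplex exactly when it maps bijectively to a simplex. Any surjection of forms $L'\to L$ gives a complete join $X(L')\to X(L)$.

\begin{lemma}
Let $X'\to X$ be a complete join. If the link of each $j$-simplex of $X$ is $(i-j-1)$-connected, then every section $X\to X'$ is $i$-connected.
\end{lemma}

\begin{proof}
For each simplex $\sigma$ disjoint from the section, in order of dimension, attach $\sigma*\mathrm{Lk}$ along $\partial\sigma*\mathrm{Lk}$, where $\mathrm{Lk}\subset X$ is the link of its image. The space $\partial\sigma*\mathrm{Lk}$ is $(i-1)$-connected.
\end{proof}

The last lemma will let us impose quadratic refinements after the fact.

\begin{lemma}
Let $X(L)$ be finite dimensional, and let $X'\subset X(L)$ be a full subcomplex such that the span of any two orthogonal planes contains a vertex of $X'$. If $X(L)$ is $i$-connected and the link of each $\sigma$ is $(i-\lfloor(|\sigma|+1)/3\rfloor)$-connected, then $X'$ is $i$-connected.
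\end{lemma}

\begin{proof}
The complex of matchings on $m$ points is $(\lfloor(m+1)/3\rfloor-2)$-connected \cite{BLVZ}. Let $\Phi(\sigma)$ be the join of the face $\sigma\cap X'$ with the matching complex on the other vertices of $\sigma$. By Lemma 2.1(ii), $\hocolim\Phi$ is $i$-connected. Choosing a vertex of $X'$ in the span of each edge defines a map $\hocolim\Phi\to X'$. Its restriction to the part over the simplices of $X'$ is a homotopy equivalence.
\end{proof}

We will apply these two lemmata as follows. Suppose that $X(L)$ is $i$-connected whenever some invariant of $L$ is at least $ai+b$, where $a\geq3$, and that the invariant drops by at most one on passing to the complement of a plane. Then the same bound works for complete joins over $X(L)$. Since $3\lfloor(m+1)/3\rfloor\geq m-1$, the bound $ai+b+1$ works for subcomplexes as in Lemma 2.4.

\subsection{From connectivity to homology stability}

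For a quadratic module $(L,\lambda,\mu)$, let $X^\mu(L)\subset X(L)$ be the full subcomplex on the planes with $\mu(e)=\mu(f)=0$. Let $\mathcal I(W)$ be Wall's quadratic $\Z[\pi_1W]$-module of based immersed $n$-spheres with trivial normal bundle. Let $K_\bullet(W)$ be the semi-simplicial space of disjoint embeddings of a punctured $S^n\times S^n$ in $W$, each tethered to a fixed disk in $\partial W$ by a thickened arc.

\begin{theorem}[{\cite[section 5]{GRW1}, \cite[section 4]{Fr}}]
If $X^\mu(\mathcal I(W))$ is $i$-connected and the link of each $j$-simplex is $(i-j-1)$-connected, then $|K_\bullet(W)|$ is $i$-connected. \qed
\end{theorem}

The sources insert the value of $i$ supplied by their algebraic theorems, and this is the only way in which the stable rank enters in \cite{Fr}. The geometric argument uses just the hypotheses above. A simplexwise injective disk in $X^\mu$ is lifted by the Whitney trick, and the discrete and the usual topology on embeddings are compared by microfibrations whose fibres correspond to links.

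Now suppose that $|K_\bullet(W_g)|$ is $i$-connected whenever $g\geq20i+g_0$, and fix such $g$ and $i\geq 1$. As in \cite[section 6]{GRW1}, connectedness gives cancellation, so the homotopy orbits of $K_p(W_{g+1})$ are $\M(W_{g-p})$ for $g+1-p\geq g_0$. There results a spectral sequence with
\begin{equation}
E^1_{p,q}=H_q(\M(W_{g-p}))\quad(-1\leq p\leq i+2),\qquad E^\infty_{p,q}=0\quad(p+q\leq i),
\end{equation}
in which $d^1$ is the stabilisation map for $p$ even and zero for $p$ odd. By induction on $i$ we have $E^2_{p,q}=0$ for $q<i$ and $p+q\leq i+1$. Hence $H_i(\M(W_g))\to H_i(\M(W_{g+1}))$ is an isomorphism.

\section{Forms over group algebras of free groups}

In this section $\Bbbk$ is $\Q$ or $\F_p$, and $R=\Bbbk F$. Submodules of free $R$-modules are free \cite{Co,Le}. Therefore kernels of maps between free modules are direct summands. Unless stated otherwise, modules are free of finite rank. We write $M_F=\Bbbk\otimes_RM$.

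\subsection{Systems of half-spaces}

The letters $a,b$ run over the generators of $F$ and their inverses, and $F_a$ is the set of reduced words beginning with $a$. Note that $F\setminus F_a=aF_{a^{-1}}$. A family $N=(N_a)$ of $\Bbbk$-subspaces of a module $M$ is {\it nested} if $bN_a\subset N_b$ whenever $b\neq a^{-1}$. It is a {\it system} if moreover, for each $a$,
\begin{itemize}
\item for every $x\in M$ we have $wx\in N_a$ for all but finitely many $w\in F_a$;
\item $N_a$ lies in the span of $F_aS$ for some finite set $S\subset M$.
\end{itemize}
A basis $B$ gives a {\it standard} system, consisting of the spans of the sets $F_aB$. The two conditions say that $N_a$ differs from this span only within finitely many coordinates. Sums and intersections of two systems are systems. Define
$$\chi(N):=\dim\operatorname{coker}-\dim\ker\ \text{ of }\ \textstyle\bigoplus_aN_a\to M,\qquad V(N):=\bigcap_a aN_{a^{-1}}.$$
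If $x\in V(N)$ then $wx\in N_a$ for all $w\in F_a$. We use the following properties.

(S1) A standard system has $\chi=\rk M$. For $N\subset N'$ the difference $\chi(N)-\chi(N')$ is the finite number $\dim N'/N:=\sum_a\dim N'_a/N_a$.

(S2) A system induces systems on any direct summand and on the quotient by it, and $\chi$ is additive. This is the snake lemma.

(S3) The annihilators $N^\vee_a\subset M^*$ of the subspaces $aN_{a^{-1}}$, under the $\Bbbk$-valued pairing, form a system in $M^*$. This duality reverses inclusions, preserves codimensions and takes standard systems to standard systems. So $\chi(N^\vee)=2\rk M-\chi(N)$. As $V(N)$ is the vector space dual of $M^*/\sum_a N_a^\vee$, we get
\begin{equation}
\dim V(N)\geq 2\rk M-\chi(N).
\end{equation}

(S4) Put $N^+_a=\{x: bx\in N_b\text{ for all }b\neq a^{-1}\}$. Every family of subspaces between $N$ and $N^+$ is a system. If a nested family $N'$ is not contained in $N$, then neither is $N'\cap N^+$. Indeed, if $x\in N'_a\setminus N_a$ is not in $N_a^+$, replace it by some $bx\in N'_b\setminus N_b$ with $b\neq a^{-1}$. This process stops by the first condition on a system.

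Now let $M$ carry a form. Call a system {\it isotropic} if $\langle N_a,aN_{a^{-1}}\rangle=0$ for all $a$. In that case
\begin{equation}
\lambda(x,y)=\langle x,y\rangle\in\Bbbk\qquad\text{for all }x,y\in V(N).
\end{equation}
Isotropic systems exist: let $N_a$ be spanned by the $wB$ with $w\in F_a$ sufficiently long. If $U\subset M$ is a finite dimensional subspace with $\lambda(U,U)=0$, and the words are taken long enough, we can add the span of $F_aU$ to $N_a$. This gives an isotropic system with $U\subset V(N)$.

\begin{lemma}
If $N$ is an isotropic system in a non-degenerate form $M$, then $\chi(N)\geq\rk M$. If equality holds, then $M$ is non-singular.
\end{lemma}

\begin{proof}
We have $M\subset M^*$ and $N\subset N^\vee$. Let $T=M^*/M$ and let $T_a$ be the image of $N^\vee_a$. A subspace of $M^*$ containing $M$ and almost all translates of a basis is all of $M^*$, because a linear functional vanishing on it is given by an element of $\rad M$. So $\bigoplus_a N^\vee_a/N_a\to T$ is onto. By the snake lemma its kernel has dimension $\chi(N)-\chi(N^\vee)=2(\chi(N)-\rk M)$. This proves the inequality.

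In the case of equality, $T=\bigoplus_aT_a$. By the same observation, $T$ is the sum of $\sum_{b\neq a}T_b$ and the subspace $a\sum_{b\neq a^{-1}}T_b$ of $T_a$. So this subspace is $T_a$. Replacing $a$ by $a^{-1}$ gives $aT_{a^{-1}}=\bigoplus_{b\neq a}T_b$.

Suppose that $t\in T$ has a non-zero component in $T_{a_1}$. Then $a_1^{-1}t\notin T_{a_1^{-1}}$, so $a_1^{-1}t$ has a non-zero component in some $T_{a_2}$ with $a_2\neq a_1^{-1}$. Continuing, we find reduced words of every length with $a_j^{-1}\cdots a_1^{-1}t\notin T_{a_j^{-1}}$. This is impossible as $N^\vee$ is a system. Thus $T=0$.
\end{proof}

For non-degenerate $M$ let $\delta(M)\geq0$ be the minimum of $\chi(N)-\rk M$ over all isotropic systems. Let $\iota(M)$ be the largest dimension of a totally isotropic subspace of $M_F$, and put
$$\gamma(M):=\iota(M)-4\delta(M).$$
For example $\gamma(H^g)=g$. For an arbitrary form put $\gamma(M)=\gamma(M/\rad M)$ if this quotient is finitely generated, and hence free. Otherwise put $\gamma(M)=-\infty$.

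Let $M$ be non-degenerate. Write $\T(M)$ for the poset of submodules with $0\neq I=I^{\perp\perp}\subset I^\perp$. Such an $I$ determines two non-degenerate forms
$$M_I:=I^\perp/I,\qquad H_I:=I\oplus M/I^\perp,$$
where the two summands of $H_I$ are isotropic and are paired by $\lambda$. Pass to the associated graded of $I\subset I^\perp\subset M$. For an isotropic system, (S2) gives $\delta(M_I)+\delta(H_I)\leq\delta(M)$. For an isotropic subspace of $M_F$ we get $\iota(M_I)+\iota(H_I)\geq\iota(M)$. Hence
\begin{equation}
\gamma(M_I)\geq\gamma(M)-\gamma(H_I),\quad\text{and in particular}\quad\gamma(E^\perp)\geq\gamma(M)-1
\end{equation}
for every plane $E$.

\subsection{Two Solomon--Tits theorems}

We use the Solomon--Tits theorem over $\Bbbk$ in two forms. The poset of proper non-zero subspaces of $\Bbbk^m$ is Cohen--Macaulay of dimension $m-2$. The poset of non-zero totally isotropic subspaces of an $\epsilon$-symmetric space is $(m-2)$-connected if one of them has dimension $m$, and it is contractible if the space is degenerate. (In characteristic $2$, first restrict to the subspace on which the form is alternating.)

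\begin{theorem}
For non-degenerate $M$ the poset $\T(M)$ is $(\iota(M)-\delta(M)-2)$-connected.
\end{theorem}

\begin{proof}
Let $\mathcal U$ be the poset of non-zero finite dimensional subspaces $U\subset M$ with $\lambda(U,U)=0$. The map $U\mapsto U^{\perp\perp}$ is a homotopy equivalence $\mathcal U\to\T(M)$, since its fibres $\{U\subset I\}$ are directed.

Let $P$ be the poset of isotropic systems. It has finite depth by Lemma 3.1. It is non-empty and closed under intersections, so it is contractible. The same holds for the subposet of those $N$ for which $V(N)$ contains a given $U\in\mathcal U$. Put $\Phi(N)=\{U\in\mathcal U:U\subset V(N)\}$. Then $\hocolim\Phi\simeq\mathcal U$ by Lemma 2.1(iii). By Lemma 2.1(ii) it suffices to show that every $P_{>N}*\Phi(N)$ is $(\iota-\delta-2)$-connected.

Let $N^\sharp=N^\vee\cap M$, which is a nested family, and let $D_a=(N^\sharp_a\cap N_a^+)/N_a$. The formula $\langle x,ay\rangle$ pairs $D_a$ with $D_{a^{-1}}$ and makes $D=\bigoplus_a D_a$ a finite dimensional $\epsilon$-symmetric space. By (S4) the map $N'\mapsto N'\cap N^+$ retracts $P_{>N}$ onto the poset of non-zero graded isotropic subspaces of $D$. If $D$ is degenerate, this is contractible and we are done.

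So let $D$ be non-degenerate of dimension $2m$. The poset is then a join over the generators $a$ of $F$, and the factor for $a$ is the suspension of the Tits building of $D_a$ (empty if $D_a=0$). Hence $P_{>N}$ is $(m-2)$-connected.

We claim that $N^\sharp\subset N^+$, so that $D=N^\sharp/N$. If not, (S4) applied to $N^+$ gives $x\in N^\sharp_a$ and $b\neq a^{-1}$ with $bx\in N_b^+\setminus N_b$. Every $y\in N^+_{b^{-1}}$ lies in $aN_{a^{-1}}$, so $\langle bx,by\rangle=\langle x,y\rangle=0$. Thus $bx$ represents a non-zero element of $\rad D$, a contradiction.

Let $N'$ be any isotropic system. Then $(N'\cap N^\sharp)/(N'\cap N)$ is isotropic in $D$, so it has dimension at most $m$. The quotient $N'/(N'\cap N^\sharp)$ embeds in the dual of $N/(N\cap N')$. Therefore $\chi(N)\leq\chi(N')+m$. Choose $N'$ with minimal index. By (3.1),
$$\dim V(N)\geq\rk M-\delta-m.$$
By (3.2), $\Phi(N)$ is the poset of non-zero isotropic subspaces of the $\Bbbk$-space $V(N)$. If this space is degenerate, $\Phi(N)$ is contractible. Otherwise it embeds isometrically in $M_F$ with codimension at most $\delta+m$, and $\Phi(N)$ is $(\iota-\delta-m-2)$-connected. In both cases the join has the required connectivity.
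\end{proof}

\begin{theorem}
Let $I\in\T(M)$ and $J=M/I^\perp$. Then the poset $\T(M)_{<I}$ is $(\max(\rk I,\rk J)-\delta(H_I)-3)$-connected.
\end{theorem}

\begin{proof}
Write $\delta=\delta(H_I)$, and write $U^\circ$ for the annihilator of $U$ under $\lambda:I\times J\to R$. The poset consists of the proper non-zero submodules $I'=I'^{\circ\circ}$ of $I$. It is anti-isomorphic to the corresponding poset for $J$, so it is enough to prove that it is $(\rk I-\delta-3)$-connected. As before, it is homotopy equivalent to the poset $\mathcal U$ of non-zero finite dimensional $U\subset I$ with $U^\circ\neq0$.

Call systems $N$ in $I$ and $N'$ in $J$ {\it partners} if $N\oplus N'$ is isotropic in $H_I$ and has the minimal index
$$\chi(N)+\chi(N')=\rk I+\rk J+\delta.$$
Partners exist by (S2). We need three facts about them.
\begin{itemize}
\item If $N,N'$ are partners and $N_1\supset N$, then $N_1$ and $N'\cap N_1^\vee$ are partners, since the codimension of the latter in $N'$ is at most $\dim N_1/N$. The same holds with $I$ and $J$ exchanged.
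\item If $N_1,N_1'$ and $N_2,N_2'$ are partners, so are $N_1\cap N_2$ and $N_1'+N_2'$. Indeed this pair and the pair $N_1+N_2$, $N_1'\cap N_2'$ are isotropic, and their indices add up to twice the minimum.
\item If $U^\circ\neq0$, there are partners with $U\subset V(N)$ and $\chi(N)$ arbitrarily large. First enlarge $N$ by the spans of $F_aU$. Then enlarge its partner by the spans of $F_aU'$ for a large finite dimensional $U'\subset U^\circ$. The resulting smaller system in $I$ still has $U\subset V(N)$.
\end{itemize}

Let $P$ be the poset of systems $N$ in $I$ that have a partner and satisfy $\chi(N)\geq\rk I+\delta+1$. By these facts $P$ is contractible, and $\hocolim\Phi\simeq\mathcal U$ for $\Phi(N)=\{U\in\mathcal U:U\subset V(N)\}$.

Let $N\in P$ have partner $N'$ and index $\rk I+\delta+1+m$. By (S4), $P_{>N}$ retracts onto the poset of non-zero graded subspaces of $N^+/N\neq0$ of dimension at most $m$. This is $(m-2)$-connected. So the join $P_{>N}*\Phi(N)$ is $(\rk I-\delta-3)$-connected if $m\geq\rk I-\delta-1$.

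For smaller $m$, (3.1) gives $V(N)\neq0$ and $\dim V(N')>\rk J$. Choose $0\neq y\in V(N')$ with zero image in $J_F$. For $x\in V(N)$ the element $\lambda(x,y)$ is a scalar by (3.2) and has augmentation zero, so it vanishes. Thus $V(N)$ is a largest element of $\Phi(N)$, which is therefore contractible. Lemma 2.1(ii) finishes the proof.
\end{proof}

\subsection{The complex of planes}

The passage from isotropic submodules to planes follows the pattern of \cite{Ch,MvdK}.

\begin{theorem}
If $M$ is any form over $R$ with $\gamma(M)\geq4i+6$, then $X(M)$ is $i$-connected.
\end{theorem}

\begin{proof}
Put $\gamma'(M)=\gamma(M)$ if all vectors of $M$ are even, and $\gamma'(M)=\gamma(M)-1$ otherwise. The second case occurs only for $\Bbbk=\F_2$. We show that $\gamma'(M)\geq4i+5$ suffices, by induction on the rank of $M/\rad M$. By (3.3) and Lemma 2.3 we may assume that $M$ is non-degenerate. Let $i\geq-1$.

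Let $P=\T(M)^{\rm op}$ and $\Phi(I)=X(I^\perp)$, so that $P_\sigma=\T(\sigma^\perp)^{\rm op}$. By Theorem 3.2 and Lemma 2.1(iii), both $P$ and the map $\hocolim\Phi\to X(M)$ are $i$-connected. For $I\in P$ write $\rho=\max(\rk I,\rk M/I^\perp)$ and $\delta=\delta(H_I)$. Then $\gamma(H_I)\leq2\rho-4\delta$.

If $I$ is not minimal in $\T(M)$, put $s=\max(\rho-\delta,2)$. By Theorem 3.3, $P_{>I}$ is $(s-3)$-connected. By (3.3),
$$\gamma'(M_I)\geq4i+5-2s\geq4(i-s+1)+5,$$
so $\Phi(I)$ is $(i-s+1)$-connected. The join is therefore $i$-connected.

If $I$ is minimal, Theorem 3.3 forces $\rho\leq\delta+1$. If $\delta\geq1$, then $\gamma(H_I)\leq0$ and $\Phi(I)$ is $i$-connected by induction. If $\delta=0$, Lemma 3.1 shows that $I=Re$ with $\lambda(e,f)=1$ for some $f$. The span of $e$ and $f$ splits off, with complement $M_I$. If $f$ cannot be chosen even, then all vectors of $M_I$ are even. So $\gamma'(M_I)\geq\gamma'(M)$, and again $\Phi(I)$ is $i$-connected.

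If $f$ is even, subtract a multiple of $e$ so that $E=(e,f)$ is a plane. By induction and Lemma 2.3, the inclusion $X(E^\perp)\to\Phi(I)$ is $i$-connected. Hence the subcomplex $\Phi(I)\cup E*X(E^\perp)$ of $X(M)$ is $i$-connected. Replace $\Phi(I)$ by it. As $I$ is maximal in $P$, we still have a functor.

By Lemma 2.1(ii) the new homotopy colimit is $i$-connected. An $i$-connected map to $X(M)$ factors through it, so $X(M)$ is $i$-connected.
\end{proof}

\section{Forms over the integral group ring}

We pass from $\Z$ to $\Q$ one prime at a time. At each prime we vary the integral form over a contractible poset of lattices.

\subsection{Lattices}

Fix a prime $p$. Write $A_p=\Z_{(p)}F$ and $R=\F_pF$, and denote the reduction of a module or vector modulo $p$ by a bar. Let $M$ be a non-degenerate form over $\Q F$ with a finite basis $B$, and put
$$\Omega=\{x\in M:\lambda(x,B)\subset A_p\}.$$
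A {\it lattice at $p$} is an $A_p$-submodule $\Lambda\subset M$ such that $\bar\Lambda$ is free over $R$ and $p^j\Omega\subset\Lambda\subset p^{-j}\Omega$ for some $j$. This notion does not depend on $B$. When $M$ is singular, lattices need not be finitely generated.

As $\bar\Omega$ embeds in $R^B$, the module $\Omega$ is a lattice. For any lattice we have $H_1(F;\bar\Lambda)=0$. So the coinvariants $\Lambda_F$ are torsion-free of rank $\rk M$, and $\rk\bar\Lambda\leq\rk M$.

A summand $U\subset\bar\Lambda$ determines $\Lambda_U=\{x\in p^{-1}\Lambda:\overline{px}\in U\}$. This is a lattice, since its reduction is an extension of $U$ by $\bar\Lambda/U$. If $\Lambda\subsetneq\Lambda'$ are lattices, then
\begin{equation}
\Lambda'\cap p^{-1}\Lambda=\Lambda_U,\qquad\text{where }U=\ker(\bar\Lambda\to\bar\Lambda')\neq0.
\end{equation}
By iterating, we see that the reductions of all lattices have the same rank, and that $\Lambda'/\Lambda$ has a finite filtration by free $R$-modules of finite rank. The length of $(\Lambda'/\Lambda)_F$ therefore bounds the length of chains of lattices between $\Lambda$ and $\Lambda'$.

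Call $\Lambda$ {\it integral} if $\lambda(\Lambda,\Lambda)\subset A_p$. Then $Z_\Lambda:=\rad\bar\Lambda$ carries the second form $p^{-1}\lambda$ modulo $p$. Call $\Lambda$ {\it critical} if it is integral and this second form is non-degenerate.

\begin{lemma}
Let $P$ be the poset of integral lattices at $p$.

(i) $P$ is non-empty, downward directed and of finite depth.

(ii) Every $\Z F$-submodule $L$ that spans $M$ and has $\lambda(L,L)\subset A_p$ lies in an integral lattice.

(iii) $P_{>\Lambda}$ is $(\gamma(Z_\Lambda)-2)$-connected if $\Lambda$ is critical, and contractible otherwise.
\end{lemma}

\begin{proof}
(i) As $\bar\Omega$ is finitely generated, $\Omega=S+p\Omega$ for a finitely generated submodule $S$, say $S\subset p^{-j}A_pB$ with $j\geq 0$. Hence $\Omega=S+p^m\Omega$ for all $m$. Given $y\in\Omega$, choose $m$ with $p^my\in A_pB$. Then $\lambda(\Omega,y)\subset p^{-j}A_p$. So $p^m\Omega$ is integral for all large $m$, and $P$ is non-empty and directed. An integral lattice containing $p^mB$ lies in $p^{-m}\Omega$, which gives finite depth.

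(ii) Choose $B\subset L$, so that $L\subset\Omega$. With $j$ as above, $\lambda$ takes values in $A_p$ on $L_1=L+p^j\Omega$. Let $\Lambda$ be a minimal lattice between $L_1$ and $\Omega$. Suppose $y\in\Omega$ has $\lambda(L_1,y)\subset A_p$. Let $m\geq0$ be minimal with $p^m\lambda(\Lambda,y)\subset A_p$. If $m>0$, the kernel of $p^m\lambda(-,y):\Lambda\to R$ is a smaller lattice containing $L_1$. So $m=0$. Applying this first to $y\in L_1$ and then to $y\in\Lambda$ shows that $\Lambda$ is integral.

(iii) The lattice $\Lambda_U$ is integral exactly when $U$ is an isotropic summand of $Z_\Lambda$. By (4.1), $P_{>\Lambda}$ retracts onto the poset of these non-zero summands. Under $U\mapsto U^{\perp\perp}$ this retracts onto $\T(Z_\Lambda)$ if $\Lambda$ is critical, and otherwise onto a poset with smallest element $\rad Z_\Lambda$. Apply Theorem 3.2.
\end{proof}

Now let $K\subset\Q$ be a subring and $L$ a non-degenerate form over $KF$ whose rationalisation $L_\Q$ is finitely generated. Define $\Gamma(L)$ to be the infimum of the numbers
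$$\gamma(L_\Q),\qquad\gamma(L/pL),\qquad\gamma(\bar\Lambda)+\gamma(Z_\Lambda),$$
where $p$ runs over the primes not invertible in $K$ and $\Lambda$ over the critical lattices at $p$ in $L_\Q$. For a degenerate form put $\Gamma(L)=\Gamma(L/\rad L)$. Adding a plane to a critical lattice gives a critical lattice with the same $Z_\Lambda$. So (3.3) implies
\begin{equation}
\Gamma(E^\perp)\geq\Gamma(L)-1.
\end{equation}

\begin{lemma}
Let $L$ be a form over $\Z F$ generated, modulo its radical, by $x_1,\dots,x_r$. Suppose that all $\lambda(x_j,x_l)$ are supported on words of length at most $\rho$, and let $\beta$ be $r$ times the number of such words. Then $\Gamma(L\oplus H^g)\geq g-4\beta-2$.
\end{lemma}

\begin{proof}
Let $M$ be the non-degenerate quotient of $\Bbbk\otimes(L\oplus H^g)$. Take a standard system on $H^g$, together with the spans of the $wx_j$ for $w\in F_a$ of length greater than $\rho$. This is an isotropic system $N$ with $\chi(N)\leq2g+\beta$. Hence $\delta(M)\leq\beta$ and $\gamma(M)\geq g-4\beta$.

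Now take $\Bbbk=\Q$ and let $\Lambda$ be a critical lattice at $p$. Then $r':=\rk\bar\Lambda\geq2g$, since some lattice has $H^g$ as a summand. Let $\bar N$ be the reduction of $N\cap\Lambda$. It is nested and contains a system, so it is the directed union of the systems it contains. Each of these induces isotropic systems on the non-degenerate forms $\bar\Lambda/Z_\Lambda$ and $Z_\Lambda$, and so has index at least $r'$. Thus $\bar N$ is itself a system, and
$$r'+\delta(\bar\Lambda/Z_\Lambda)+\delta(Z_\Lambda)\leq\chi(\bar N).$$

Let $C_1$ and $C_0$ be the kernel and cokernel of $\bigoplus_a(N_a\cap\Lambda)\to\Lambda$. They are $\Z_{(p)}$-modules of finite rank, and $C_1$ is free because $\Omega$ embeds in $A_p^B$. The $p$-torsion subgroup $C_0[p]$ is finite because $\bar N$ is a system, and therefore $\dim C_0/p\leq\rk C_0+\dim C_0[p]$. It follows that
$$\chi(\bar N)=\dim C_0/p-\dim C_0[p]-\rk C_1\leq\chi(N)\leq2g+\beta.$$
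So the two values of $\delta$ add up to at most $\beta$. An $\epsilon$-symmetric space of dimension $m$ over $\F_p$ has an isotropic subspace of dimension at least $m/2-1$. So the two values of $\iota$ add up to at least $g-2$.
\end{proof}

\subsection{Congruence subcomplexes}

Let $p$ be a prime that is not invertible in $K$. For odd $p$ put $\bar X(L)=X(\bar L)$. For $p=2$ let $\bar X(L)\subset X(\bar L)$ be the full subcomplex on the planes $(\bar x,\bar y)$ with $\langle x,x\rangle\equiv\langle y,y\rangle\equiv0$ modulo $4$. This condition does not depend on the lifts $x,y$. On the $\F_2$-span of two orthogonal planes, $\langle x,x\rangle/2$ is zero if $\epsilon=-1$, and is a non-singular quadratic form of dimension four if $\epsilon=1$. Such a form contains a hyperbolic pair. So Lemma 2.4 and Theorem 3.4 give
\begin{equation}
\bar X(L)\cap X(M)\text{ is $m$-connected for every submodule $M\subset\bar L$ with }\gamma(M)\geq4m+7.
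\end{equation}
For a simplex $\tau$ of $\bar X(L)$, let $Y(L,\tau)\subset X(L)$ be the full subcomplex on the planes that reduce to vertices of $\tau$.

\begin{theorem}
Let $K\subset\Q$ be a subring and $L$ a non-degenerate form over $KF$ with $\Gamma(L)\geq20(i+2)$. Then $X(L)$ is $i$-connected. So is $Y(L,\tau)$, for every $p$ and every $\tau$ with $|\tau|\geq20(i+2)$.
\end{theorem}

\begin{proof}
We use induction on $i$, for all $K$ and $L$ at once. There is nothing to prove for $i\leq-2$. Let $i\geq-1$ and put $t=20(i+1)$. By induction the complexes are $(i-1)$-connected as soon as $\Gamma(L)$ and $|\tau|$ are at least $t$.

{\bf Step 1.} {\it If $E=(e,f)$ is a plane in $L$, every vertex of $\bar X(L)$ orthogonal to $\bar E$ lifts to a plane in $L$.}

Choose lifts $x,y\in E^\perp$ of the two vectors, lying in $2E^\perp$ if $p$ is odd. Then $\lambda(x,x)$ and $\lambda(y,y)$ are $p$ times a trace. So the Gram matrix of $x,y$ is $G_0+p(C+\epsilon C^*)$ for some matrix $C$, where $G_0$ is the Gram matrix of a plane. Transform the pair by $1-pCG_0^{-1}$. This makes the Gram matrix $G_0+p^2(C'+\epsilon C'^*)$ for some $C'$. Thus we may assume
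$$\lambda(x,x)=p^2(\alpha+\epsilon\bar\alpha),\qquad\lambda(x,y)=1+p^2\beta,\qquad\lambda(y,y)=p^2(\eta+\epsilon\bar\eta).$$
Then $x'=x+p(f-\alpha e)$ and $y'=y-p\epsilon\bar\beta e-p^2\eta x'$ form the required plane.

{\bf Step 2.} {\it If $\Gamma(L)\geq t+2$ and $\tau\subset\tau'$ with $|\tau|\geq t+2$, then $Y(L,\tau)\to Y(L,\tau')$ is an isomorphism on $h_i$.}

For $i=-1$ this follows from Step 1. Let $i\geq0$ and assume that $\tau'$ has one extra vertex. Then $Y(L,\tau')$ is obtained from $Y(L,\tau)$ by coning off the $(i-1)$-connected subcomplexes $Y(E^\perp,\tau)$, one for each lift $E$ of this vertex. By the Mayer--Vietoris or van Kampen theorem, it suffices to show that every $i$-sphere in $Y(E^\perp,\tau)$ is null-homotopic in $Y(L,\tau)$.

Choose a vertex $E_1$ of $Y(E^\perp,\tau)$ and put $\tau_0=\tau\setminus\{\bar E_1\}$. The same description by cones shows that $Y(E^\perp,\tau_0)\to Y(E^\perp,\tau)$ is $i$-connected. Call a plane $D$ in the span of $E$ and $E_1$ {\it good} if every $i$-sphere in $Y(D^\perp,\tau_0)$ is null-homotopic in $Y(L,\tau)$. The plane $E_1$ is good, as it provides a cone point. We have to show that $E$ is good.

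Suppose that $D$ and $D'$ share a vector $v$. Let $Y_v\subset Y(L,\tau_0)$ be spanned by the planes orthogonal to $v$. As $v^\perp=D^\perp\oplus KFv$, the complex $Y_v$ is a complete join over $Y(D^\perp,\tau_0)$. The link of a $j$-simplex in the latter has the form $Y(L'',\tau'')$ with $\Gamma(L''),|\tau''|\geq t-j$. It is $(i-j-1)$-connected by induction. By Lemma 2.3 both inclusions
$$Y(D^\perp,\tau_0)\longrightarrow Y_v\longleftarrow Y(D'^\perp,\tau_0)$$
are $i$-connected. So $D$ is good if and only if $D'$ is. We conclude by means of the chain of planes
$$E_1=(e_1,f_1),\qquad(e_1,f+f_1),\qquad(e,f+f_1),\qquad(e,f)=E.$$

{\bf Step 3.} {\it If $pL'\subset L\subset L'$ and $\Gamma(L),\Gamma(L')\geq t+16$, then $X(L)\to X(L')$ is an isomorphism on $h_i$. So is $Y(L,\tau)\to X(L)$ for $|\tau|\geq t+2$.}

The submodule $M=L/pL'$ of $\bar L'$ is a quotient of $\bar L$ by part of its radical. Thus $\gamma(M)\geq t+16$. Let $P$ be the poset of simplices of $\bar X(L')\cap X(M)$ and put $\Phi(\tau)=Y(L',\tau)$. Then $\hocolim\Phi\simeq X(L)$ by Lemma 2.1(iii), and $P$ is $\max(i+1,2)$-connected by (4.3).

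We apply Lemma 2.2 with $P_0=\{|\tau|\geq t+2\}$. Condition (a) is Step 2. For $\tau\notin P_0$ let $m\geq2$ be minimal with $|\tau|\geq t-20m$. Then $\Phi(\tau)$ is $(i-m-1)$-connected by induction. The number $\gamma(M)-|\tau|$ is at least $15$ if $m=2$, and at least $20m-4$ if $m>2$. So the link of $\tau$ is $m$-connected by (4.3), and (b) holds.

Hence $Y(L',\tau)\to X(L)$ is an isomorphism on $h_i$ for $\tau\in P_0$. The case $L=L'$ gives the second assertion. Comparing the two cases for one $\tau$ gives the first.

{\bf Step 4.} {\it If $L\subset L'$, the quotient $L'/L$ is $p$-power torsion, and $\Gamma(L),\Gamma(L')\geq t+17$, then $X(L)\to X(L')$ is an isomorphism on $h_i$.}

By Theorem 3.4 and (3.3), $\bar L$ contains $t+16$ orthogonal planes. Let $S\subset L$ be generated by lifts of their vectors, and put
$$L_j=S+p(L'\cap p^{-j}L)\quad(j\geq0),\qquad L_\infty=\textstyle\bigcup_jL_j=S+pL'.$$
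In each case the second term reduces into the radical of $\bar L_j$. So the non-degenerate quotient of $\bar L_j$ is $H^{t+16}$. Rationally and at the other primes $L_j$ agrees with $L$. Therefore $\Gamma(L_j)\geq t+16$ for $0\leq j\leq\infty$. Step 3 applies to the inclusions $L_0\subset L$, $L_j\subset L_{j+1}$ and $L_\infty\subset L'$. Since $X(L_\infty)=\bigcup_jX(L_j)$, the claim follows.

{\bf Step 5.} {\it If $\Gamma(L)\geq t+20$, then $X(L)\to X(L[1/p])$ is an isomorphism on $h_i$.}

Let $P$ be the contractible poset of integral lattices at $p$ in $L_\Q$. For $\Lambda\in P$ put $L_\Lambda=\Lambda\cap L[1/p]$. This is a form over $KF$ with reduction $\bar\Lambda$ at $p$, and it agrees with $L$ after inverting $p$. Thus
$$\Gamma(L_\Lambda)\geq\min(\Gamma(L),\gamma(\bar\Lambda)).$$
Put $\Phi(\Lambda)=X(L_\Lambda)$. The integral lattices containing a simplex $\sigma$ of $X(L[1/p])$ correspond to the integral lattices in $\sigma^\perp\subset L_\Q$. So $\hocolim\Phi\simeq X(L[1/p])$ by Lemmas 4.1(i) and 2.1(iii).

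We apply Lemma 2.2 with $P_0=\{\gamma(\bar\Lambda)\geq t+17\}$. Condition (a) is Step 4. Let $\Lambda\notin P_0$. If $\Lambda$ is not critical, $P_{>\Lambda}$ is contractible and (b) holds with $m$ large. If it is critical, put $m=\gamma(Z_\Lambda)-2$. By the definition of $\Gamma$ we have $\gamma(\bar\Lambda)+m+2\geq t+20$. So $m\geq2$ and $\Gamma(L_\Lambda)\geq t-20m$. Hence $\Phi(\Lambda)$ is $(i-m-1)$-connected, while $P_{>\Lambda}$ is $m$-connected by Lemma 4.1(iii).

It follows that $X(L_\Lambda)\to X(L[1/p])$ is an isomorphism on $h_i$ for $\Lambda\in P_0$. By Lemma 4.1 there is a maximal integral lattice $\Lambda\supset L$. It lies in $P_0$ because $P_{>\Lambda}$ is empty. Step 4 applies to $L\subset L_\Lambda$ and proves the claim.

Finally, inverting a prime does not decrease $\Gamma$. We may therefore invert all primes in turn, and in the colimit $h_i(X(L))\cong h_i(X(L_\Q))$. This is trivial by Theorem 3.4. By Step 3, $h_i(Y(L,\tau))$ is trivial as well. This completes the induction.
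\end{proof}

By Lemma 2.3 the statement about $X(L)$ also holds for degenerate $L$.

\section{Proofs of the main theorems}

We first dispose of quadratic refinements. On vectors with $\lambda(x,x)=0$, the refinement $\mu$ of a quadratic $\Z F$-module takes values in a group of order at most two, and this group is trivial if $\epsilon=1$. If it is non-trivial, then $\mu$ restricts on the $\Z$-span of two orthogonal planes to a refinement of the symplectic form modulo $2$. As $Sp_4(\Z)\to Sp_4(\F_2)$ is onto, the span contains a plane on which $\mu(e)=\mu(f)=0$. So Lemma 2.4 applies to $X^\mu\subset X$.

\subsection{Proof of Theorem 1.1}

Let $F=\pi_1(W)$ and $\epsilon=(-1)^n$. The intersection form of $W_g$ is $L=\pi_n(W)\oplus H^g$. By Lemma 4.2 there is a $\beta$ with $\Gamma(L)\geq g-4\beta-2$. Put $g_0=4\beta+44$ and let $g\geq20i+g_0$. Then $\Gamma(L)\geq20(i+2)+2$.

By immersion theory, $\mathcal I(W_g)$ maps onto the kernel $L'$ of the $F$-invariant homomorphism $L\to\pi_n(BSO(2n))$, whose target is cyclic. The $\Z$-span of two orthogonal planes of $L$ contains a plane of $L'$. Indeed, on this span the homomorphism factors through the pairing with some vector, and any vector in a sum of two hyperbolic planes over $\Z$ can be moved into the first one by an isometry. We thus have
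$$X(L)\supset X(L')\longleftarrow X(\mathcal I(W_g))\supset X^\mu(\mathcal I(W_g)),$$
where the middle map is a complete join and the two inclusions are as in Lemma 2.4.

By Theorem 4.3, (4.2) and the remark after Lemma 2.4, the last complex is $i$-connected. The same argument applied to orthogonal complements shows that the link of each $j$-simplex is $(i-j-1)$-connected. Theorem 2.5 and the spectral sequence (2.1) now give the isomorphism in degree $i$.

If $W=W'\sharp_k(S^1\times S^{2n-1})$ with $W'$ simply connected, the form on $\pi_n(W)$ modulo its radical is extended from a form over $\Z$ of rank at most $b_n(W')$. We can then take $\rho=0$ and $\beta\leq b_n(W')$ in Lemma 4.2. \qed

\subsection{Proof of Theorem 1.2}

We prove a stronger statement in which the two summands vary independently. Let $F_k$ be the free group of rank $k$, and put
$$U_{k,g}=D^{2n}\sharp_k(S^1\times S^{2n-1})\sharp_g(S^n\times S^n).$$
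Model the $n$-connected cover $\theta:B\to BSO(2n)$ as a principal bundle. Its group $G$ is connected, and $\pi_j(G)=0$ for $j\geq n$. Let $\theta_k:B\times BF_k\to BSO(2n)$ be the induced tangential structure. Its Madsen--Tillmann spectrum is $MT\theta_k=MT\theta\wedge(BF_k)_+$. The group
$$\G_k=\map_*(BF_k,G)\rtimes\Aut(F_k)$$
acts on $B\times BF_k$ over $BSO(2n)$ and fixes $B\times\{*\}$ pointwise. The decomposition $F_{k+1}=F_k*\Z$ gives a homomorphism $\G_k\to\G_{k+1}$ whose image fixes $B\times B\Z$. Define the homotopy orbit space
$$E_k=\Omega^\infty_0MT\theta_k\hq\G_k.$$

\begin{theorem}
There are maps $\M(U_{k,g})\to E_k$, compatible up to homotopy with stabilisation in $g$ and in $k$, that are homology isomorphisms in degrees $*\leq(g-44)/20$. The map $E_k\to E_{k+1}$ is a homology isomorphism in degrees $*\leq(k-5)/2$.
\end{theorem}

\begin{proof}
Fix a $\theta$-structure on $D^{2n}$. Consider the space of $\theta_k$-structures on $U=U_{k,g}$ that agree with it on the boundary and whose underlying map is $n$-connected. The last condition just says that $\pi_1(U)\to F_k$ is an isomorphism. The maps $U/\partial U\to BF_k$ with this property form an $\Aut(F_k)$-torsor up to homotopy. They are $n$-connected, so $\map_*(U/\partial U,G)\simeq\map_*(BF_k,G)$. Lifts to $B$ exist and form a torsor under this group. So the space of structures is weakly equivalent to a free $\G_k$-orbit. If $\mathcal N_{k,g}$ denotes its homotopy orbit space under $\Diff_\partial(U)$, we get
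$$\M(U_{k,g})\simeq\mathcal N_{k,g}\hq\G_k.$$

By \cite[Theorem 1.5]{GRW2}, the moduli space of null-bordisms with $n$-connected $\theta_k$-structure, stabilised infinitely often by $S^n\times S^n$, maps acyclically to $\Omega^\infty MT\theta_k$. Thus $\hocolim_g\mathcal N_{k,g}$ maps acyclically onto the components that it hits. This Pontryagin--Thom map is natural in the tangential structure, so it is $\G_k$-equivariant. It takes the gluing of a cobordism to translation by the corresponding point.

For $S^n\times S^n$ this point lies in $\Omega^\infty MT\theta$. For the $(k+1)$-st copy of $S^1\times S^{2n-1}$ it lies in $\Omega^\infty(MT\theta\wedge B\Z_+)$, which is fixed by $\G_k$. Its component in $\pi_0(MT\theta\wedge B\Z)=\pi_{-1}(MT\theta)$ is the class of $S^{2n-1}$ with some $\theta$-structure. This structure extends over the disk because $\pi_{2n-1}(G)=0$, so the class is zero. The point can therefore be moved through $\G_k$-fixed points into $\Omega^\infty MT\theta$.

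It follows that $\mathcal N_{k,g}$ hits a single, invariant component. After translating by points of $\Omega^\infty MT\theta$ we obtain compatible maps $\M(U_{k,g})\to E_k$, which are homology equivalences in the limit over $g$. The first assertion now follows from Theorem 1.1.

For the second, let $T_k=MT\theta\wedge BF_k$ be the cofibre of $MT\theta\to MT\theta_k$. There are fibrations
\begin{gather}
\Omega^\infty_0MT\theta\longrightarrow E_k\longrightarrow Z_k:=\Omega^\infty_0T_k\hq\G_k,\\
\Psi(F_k):=\Omega^\infty_0T_k\hq\map_*(BF_k,G)\longrightarrow Z_k\longrightarrow B\Aut(F_k).
\end{gather}
In (5.1) the base acts trivially on the homology of the fibre. This is because the cofibre sequence splits non-equivariantly and $\G_k$ fixes $MT\theta$.

The connected space $\Psi(F)$ is functorial for inclusions of free factors with a chosen complement. Restriction to $BF\vee BF'$ shows that $\Psi(F*F')\simeq\Psi(F)\times\Psi(F')$, naturally. Hence, with any coefficients, $H_q(\Psi(F))\to H_q(\Psi(\Z*F))$ is split injective with cokernel
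$$\textstyle\bigoplus_{j\geq1}H_{q-j}\big(\Psi(F);H_j(\Psi(\Z))\big).$$
By induction, $H_q(\Psi(-))$ is a coefficient system of degree at most $q$ at $0$ in the sense of \cite{RWW}. By \cite[Theorem G]{RWW}, stabilisation is an isomorphism on $H_p(\Aut(F_k);H_q(\Psi(F_k)))$ for $p+q\leq(k-3)/2$. The Serre spectral sequence of (5.2) gives $H_*(Z_{k+1},Z_k)=0$ for $*\leq(k-3)/2$. That of (5.1) then gives the same for $H_*(E_{k+1},E_k)$.
\end{proof}

Theorem 1.2 follows on taking $g=k$. \qed

\subsection{Proof of Theorem 1.3}

Take $\beta$ from Lemma 4.2, with $\beta=0$ if $L=0$, and let $g\geq20i+4\beta+44$. By Theorem 4.3 and Lemma 2.4, $X^\mu(L\oplus H^g)$ is $i$-connected and the link of each $j$-simplex is $(i-j-1)$-connected. The semi-simplicial set of ordered simplices of such a complex is $i$-connected \cite[section 2]{RWW}. Orthogonal planes can be exchanged by an isometry, so connectedness gives transitivity on vertices. Inductively it gives transitivity on ordered $p$-simplices in the range needed, with stabiliser $U(L\oplus H^{g-p-1})$. We obtain a spectral sequence as in (2.1) for the unitary groups, and the same induction proves the theorem. \qed

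\section{Variations and extensions}

We mention two consequences and then indicate where our results stop.

\subsection{Stable cohomology in dimension six}

For $2n=6$ we have $B=B\mathrm{Spin}(6)$, and $\map_*(BF_k,G)\simeq(\Z/2)^k$. This finite group acts trivially on $\pi_*(T_k)$ because $G$ is connected. So $H_*(\Psi(F);\Q)$ is the free graded commutative algebra on the positive degree part of $H_1(F;\Q)\otimes\pi_{*-1}(MT\theta)$. In each positive degree this is a reduced polynomial functor of $F$. The stable homology of $\Aut(F_k)$ with such coefficients vanishes \cite{DV}, and so does its reduced stable rational homology \cite{Ga}. Thus $Z_k$ is stably rationally acyclic. By (5.1), for $Q=(S^1\times S^5)\sharp(S^3\times S^3)$,
$$H^*(\M(D^6\sharp_kQ);\Q)\cong\Q[\kappa_c]\qquad\text{in degrees }*\leq(k-44)/20.$$
Here $c$ runs over the monomials in $e,p_1,p_2$ of degree greater than six, and the $\kappa_c$ are the generalised Miller--Morita--Mumford classes, which freely generate the rational cohomology of $\Omega_0^\infty MT\theta$.

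\subsection{Cancellation}

Let $W$ and $g_0$ be as in section 5.1, and let $g\geq g_0$. The connectedness of $K_\bullet$ shows, as in \cite[section 6]{GRW1}, that a manifold $V$ with $V\sharp_h(S^n\times S^n)\cong W_{g+h}$ relative to the boundary is already diffeomorphic to $W_g$. For $W=D^{2n}\sharp_k(S^1\times S^{2n-1})$ the bound on $g$ is independent of the rank of the fundamental group.

\subsection{The range and the hypotheses}

We have not tried to optimise the slope $1/20$. Unlike the maps in \cite{Ti}, our stabilisation maps are not shown to be split injective outside the stable range. Finite generation of the intersection form is used in Lemma 4.2, and orientability is used to obtain the form on $M_F$. We do not know whether either hypothesis can be dropped from Theorem 1.1.

\begin{thebibliography}{GRW2}\small

\bibitem[BLVZ]{BLVZ} A. Bj\"orner, L. Lov\'asz, S. Vre\'cica and R. \v Zivaljevi\'c, {\it Chessboard complexes and matching complexes}, J. London Math. Soc. 49 (1994).

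\bibitem[Ca]{Ca} S. Cappell, {\it A splitting theorem for manifolds}, Invent. Math. 33 (1976).

\bibitem[Ch]{Ch} R. Charney, {\it A generalization of a theorem of Vogtmann}, J. Pure Appl. Algebra 44 (1987).

\bibitem[Co]{Co} P. M. Cohn, {\it Free ideal rings}, J. Algebra 1 (1964).

\bibitem[DV]{DV} A. Djament and C. Vespa, {\it Sur l'homologie des groupes d'automorphismes des groupes libres \`a coefficients polynomiaux}, Comment. Math. Helv. 90 (2015).

\bibitem[Fr]{Fr} N. Friedrich, {\it Homological stability of automorphism groups of quadratic modules and manifolds}, Doc. Math. 22 (2017).

\bibitem[Ga]{Ga} S. Galatius, {\it Stable homology of automorphism groups of free groups}, Ann. of Math. 173 (2011).

\bibitem[GRW1]{GRW1} S. Galatius and O. Randal-Williams, {\it Homological stability for moduli spaces of high dimensional manifolds. I}, J. Amer. Math. Soc. 31 (2018).

\bibitem[GRW2]{GRW2} S. Galatius and O. Randal-Williams, {\it Homological stability for moduli spaces of high dimensional manifolds. II}, Ann. of Math. 186 (2017).

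\bibitem[Ha]{Ha} J. Harer, {\it Stability of the homology of the mapping class groups of orientable surfaces}, Ann. of Math. 121 (1985).

\bibitem[HW]{HW} A. Hatcher and N. Wahl, {\it Stabilization for mapping class groups of 3-manifolds}, Duke Math. J. 155 (2010).

\bibitem[Kn]{Kn} M. Kneser, {\it Klassenzahlen definiter quadratischer Formen}, Arch. Math. 8 (1957).

\bibitem[Le]{Le} J. Lewin, {\it Free modules over free algebras and free group algebras: the Schreier technique}, Trans. Amer. Math. Soc. 145 (1969).

\bibitem[LN]{LN} J. Lobo Fernandes and V. Nadig, {\it Homological stability for moduli spaces of high-dimensional manifold triads}, arXiv:2612.29002.

\bibitem[MvdK]{MvdK} B. Mirzaii and W. van der Kallen, {\it Homology stability for unitary groups}, Doc. Math. 7 (2002).

\bibitem[Pe]{Pe} N. Perlmutter, {\it Homological stability for the moduli spaces of products of spheres}, Trans. Amer. Math. Soc. 368 (2016).

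\bibitem[Qu]{Qu} D. Quillen, {\it Homotopy properties of the poset of nontrivial $p$-subgroups of a group}, Adv. Math. 28 (1978).

\bibitem[RWW]{RWW} O. Randal-Williams and N. Wahl, {\it Homological stability for automorphism groups}, Adv. Math. 318 (2017).

\bibitem[RS]{RS} A. Ranicki and D. Sheiham, {\it Blanchfield and Seifert algebra in high-dimensional boundary link theory I: Algebraic $K$-theory}, Geom. Topol. 10 (2006).

\bibitem[Su]{Su} A. Suslin, {\it On the structure of the special linear group over polynomial rings}, Math. USSR Izv. 11 (1977).

\bibitem[Ti]{Ti} U. Tillmann, {\it Homology stability for symmetric diffeomorphism and mapping class groups}, Math. Proc. Cambridge Philos. Soc. 160 (2016); arXiv:1510.07564.

\bibitem[Wa]{Wa} F. Waldhausen, {\it Algebraic $K$-theory of generalized free products}, Ann. of Math. 108 (1978).

\end{thebibliography}
\end{document}
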